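\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,array}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\s}[1]{\mathsf{#1}}
\def\t{\widetilde}

\title[Classification of quadratic Manin maps]{Classification of quadratic Manin maps\\ and of their elliptic pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a shift along the curves of an elliptic pencil, in particular a composition of two Manin involutions, is a quadratic Cremona map. No genericity is assumed, and the Halphen index is arbitrary.

(a) Quadratic maps with quadratic degree growth preserve pencils of exactly seven types, of degrees $3,4,5,6,6,8,9$.

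(b) For index 1, we give necessary and sufficient conditions on the base points. Exactly 17 singularity patterns occur. Up to birational conjugation, the quadratic shifts are those of Mordell--Weil height at most $1/6$, with one exceptional configuration.

(c) For higher index, the quadratic shifts form one explicit one-parameter family, of index 2.
\end{abstract}

\section{Introduction}

Many discrete integrable systems in the plane are birational maps which preserve every curve of an elliptic pencil and act on it as a shift. Typically they are compositions of two involutions defined by the pencil, such as QRT switches or Manin involutions \cite{Dui}. For a pencil in general position this composition has a high degree. Maps that come from applications, for instance Kahan discretizations, are often quadratic. One would therefore like to know all pencils for which the degree drops to two.

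Petrera, Suris, Wei and Zander \cite{PSWZ}, continuing \cite{PSS}, found two sufficient conditions: a Pascal configuration of the base points for cubics, and a projectively symmetric configuration for quartics with two double points. For sextics of the type $(6;6^13^22^3)$ they treated one example and left the general conditions open. They also proposed to look for maps of low degree for Halphen pencils of index $m>1$, where a map of degree 3 was known \cite{CT}.

The sextic example was later extended to a one-parameter family \cite{SST}. Further involutions were constructed in \cite{vdK,AS} for index 1 and in \cite{Wei} for index 2. Integrable members of particular families of quadratic maps were determined in \cite{BK,CZ,Z}; an invariant pencil of quintics appears in \cite{CZ}. For maps of any degree with quadratic degree growth, the rate of growth was studied in \cite{BD}, and the degree of the invariant pencil was shown in \cite{CDX} to be bounded in terms of the degree of the map. To our knowledge, no classification of all quadratic shifts has been given.

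The present paper gives this classification. Theorem \ref{th seven} lists all possible pencils, even for maps which permute the curves. It rests on the explicit bound $12\sqrt{\deg f-1}$ for the degree of the invariant pencil (Theorem \ref{th bound}). Theorems \ref{th geom}--\ref{th exist} settle the case of index 1, including the sextic case of \cite{PSWZ}, and Theorem \ref{th two} settles higher index.

The tools are known. We use orbit data as in Bedford and Kim \cite{BK}, Diller's construction of quadratic maps from invariant cubics \cite{Dil}, Shioda's height formula \cite{Shi}, and the standard reduction of divisor classes by reflections in $(-2)$-curves. The main step is to compare the orbit data with the short list of sections of small height.

\section{Elliptic pencils, Manin involutions and heights}

We work over $\C$, and all points may be infinitely near. Divisor classes are taken in the Picard--Manin lattice $\Z H\oplus\bigoplus_p\Z e_p$, where $H$ is the class of a line and $e_p$ is the total exceptional class of the point $p$. Birational maps act on it by isometries \cite{BD,CDX}. As in \cite{PSWZ}, a pencil of the type $(\delta;n_1^1n_2^2\ldots)$ consists of curves of degree $\delta$ with $n_k$ base points of multiplicity $k$.

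For an elliptic pencil, let $S$ be the blow-up of its base points and $X$ the relatively minimal model of $S$. We recall some standard facts \cite[Ch.~V]{CD}. The class $F=-K_X$ is primitive, and the class of a fiber is $mF$, where $m$ is the \emph{index}. Thus the pencil has degree $md$, with $d=H\cdot F$. For $m>1$ there is exactly one multiple fiber $mC$. The curve $C$ is of type $I_n$, $n\ge0$, and its normal bundle has order $m$. The Jacobian $J$ of $X$ is a rational elliptic surface with a section and with the same types of fibers. Away from the multiple fiber, $J$ and $X$ are locally isomorphic over the base.

A birational map $f$ is a \emph{Halphen twist} if $\deg f^n$ grows quadratically. It then preserves a unique elliptic pencil and is an automorphism of $X$ \cite{Giz,DF}. A map of infinite order which preserves each curve of an elliptic pencil is the \emph{shift} by a non-torsion section $P$ of $J$.

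\begin{definition}
Let $u\in\Pic S$ have degree 2 on the fibers. The \emph{Manin involution} $I_u$ acts on the generic fiber by $x\mapsto u-x$. A \emph{Manin map} is a composition of two Manin involutions which has infinite order.
\end{definition}

If $|u|$ is a pencil of rational curves, $I_u$ exchanges their two moving intersection points with a fiber, as in \cite{PSWZ,AS}. Classes $u$ exist precisely when $m\le2$, and then the shift by $P$ equals $I_{u+P}\circ I_u$. So Manin maps are the shifts of infinite order with $m\le 2$.

The height of a section $P\neq O$ of $J$ is \cite{Shi}
\begin{equation}\label{height}
h(P)=2+2\,P\cdot O-\sum_v c_v(P).
\end{equation}
Here $c_v=0$ if $P$ and $O$ meet the same component of the fiber $v$. Otherwise $c_v$ is $k(n-k)/n$ for a fiber of type $A_{n-1}$, is $1$ or $n/4$ for $D_n$, is $4/3$ for $E_6$, and is $3/2$ for $E_7$. If $P$ is not torsion, then $h(P)>0$ and the reducible fibers have total rank at most 7.

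\begin{lemma}\label{lem growth}
If $f$ preserves the pencil, then the limit $h(f)=\lim 2\deg f^n/(nmd)^2$ exists, and
\begin{equation}\label{deg ineq}
\deg f\ge 1+\tfrac12h(f)(md)^2 .
\end{equation}
If $f^r$ is the shift by $P$, then $h(f)=h(P)/r^2$.
\end{lemma}
\begin{proof}
On $F^\perp$, the expression $\|x\|=\sqrt{-x^2}$ is an $f_*$-invariant seminorm. For $x_n=f^n_*H-H$ we have $\|x_n\|^2=2(\deg f^n-1)$, and $\|x_n\|$ is subadditive. This proves the existence of the limit and \eqref{deg ineq}.

The class $x_{rn}$ restricts to $nmd\,P$ on the generic fiber. Its component orthogonal to all vertical classes has square norm $h(nmd\,P)$. For $X=J$ this is the definition of the height in \cite{Shi}. The general case follows by a base change which creates a section, since both sides get multiplied by its degree. The vertical component has bounded norm, because $f_*$ permutes the fiber components of $X$ and the exceptional classes over $X$.
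\end{proof}

Set $[n]=1+z+\dots+z^{n-1}$. For an isometry $w$, let $\psi_w$ be the polynomial $\det(1-zw)$ with all factors $1-z$ removed. The next lemma can also be read off from the tables of \cite{OS}.

\begin{lemma}\label{lem small}
If $0<h(P)\le1/6$, then $P\cdot O=0$, and $P$ belongs to one of the following cases. The last column refers to the action of the shift on $\Pic J$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
h(P)&\text{non-zero $c_v$ and their fibers}&\psi\\ \hline
1/30&\frac45+\frac23+\frac12\ (A_4,A_2,A_1)&[2][3][5]\\
1/20&\frac65+\frac34\ (A_4,A_3)&[4][5]\\
1/14&\frac{10}7+\frac12\ (A_6,A_1)&[2][7]\\
1/12&\frac34+\frac23+\frac12\ (A_3,A_2,A_1),\ \text{ or }\ \frac54+\frac23\ (D_5,A_2)&[2][3][4]\\
1/8&\frac{15}8\ (A_7)&[8]\\
2/15&\frac65+\frac23\ (A_4,A_2)&[3][5]\\
1/6&\frac23+\frac23+\frac12\ (A_2,A_2,A_1),\ \text{ or }\ \frac43+\frac12\ (A_5\text{ or }E_6,A_1)&[2][3][3]\\ \hline
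1/6&\frac56+\frac12+\frac12\ (A_5,A_1,A_1)&[2][2][6]
\end{array}
\]
\end{lemma}
We call the last case \emph{exceptional}.
\begin{proof}
Each $c_v$ is at most half the rank of its fiber, so $\sum c_v\le7/2$. Hence $P\cdot O=0$ and $11/6\le\sum c_v<2$. Every non-zero term is at least $1/2$, so there are at most three. We order them by rank and use that the total rank is at most 7.

A single term must be $15/8$. With two terms, the first is $1/2$, $2/3$, $3/4$ or $1$. The second then lies in $\{4/3,10/7\}$, $\{6/5,5/4\}$, $\{6/5\}$ or $\emptyset$, respectively. With three terms, the first two are $(1/2,1/2)$ or $(1/2,2/3)$. The third then lies in $\{5/6\}$ or $\{2/3,3/4,4/5\}$, respectively.

The shift acts trivially on $F^\perp$ modulo vertical classes, so $\psi$ is read off from the permutation of the fiber components.
\end{proof}

\section{Orbit data of quadratic maps}

Let $f$ be quadratic, with base points $p_1,p_2,p_3$, which we call \emph{marked}. Label the base points $q_i$ of $f^{-1}$ so that $f_*(H-e_{p_i})=H-e_{q_i}$. Define a permutation $\pi$ of all points by $\pi(p_i)=q_i$, and by $f_*e_p=e_{\pi(p)}$ for unmarked $p$. With $\pi H=H$, the action $w=f_*$ is
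\begin{equation}\label{w}
wx=\pi x+(x\cdot\alpha)\,\pi\alpha,\qquad \alpha=H-e_{p_1}-e_{p_2}-e_{p_3}.
\end{equation}
A finite cycle of $\pi$ is cut by its marked points into singularity confinement patterns. We record their lengths in cyclic order, one bracket per cycle. These are the \emph{orbit data} of \cite{BK,Dil}. For example, the three maps of \cite{PSWZ} have the data $(3)(3)(3)$, $(4)(4)(2)$ and $(6)(3)(2)$.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|l|l|l|l}
\psi_w&\eta&d=3&d=4&d=5&d=6\\ \hline
{[2][3][5]}&1/30&(1,1,7)&(1,7)(2)&(1,4)(5)&(6)(3)(2)\\
{[4][5]}&1/20&(1,2,6),\ (1,6,2)&(2,6)(2)&(2,3)(5)\\
{[2][7]}&1/14&(1,3,5),\ (1,5,3)&(3,5)(2)&\\
{[2][3][4]}&1/12&(1,5)(3)&(4)(4)(2)&\\
{[8]}&1/8&(2,3,4),\ (2,4,3)&&\\
{[3][5]}&2/15&(2,4)(3)&&\\
{[2][3][3]}&1/6&(3)(3)(3)&&\\ \hline
{[2][3]}(1+z^4)&1/12&(1,4,4)&(4,4)(2)&\\
{[6]}(1+z^2)&1/12&(2,2,5)&&\\
{[2][6]}&1/6&(3,3)(3)&&\\
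{[2]}(1+z^3+z^6)&1/6&(3,3,3)&&
\end{array}
\]
\caption{The 22 orbit data with quadratic growth.}\label{T1}
\end{table}

\begin{proposition}\label{prop data}
A quadratic map is a Halphen twist if and only if its orbit data occur in Table \ref{T1}. In this case the base points of the pencil are the points of the marked cycles. For $d=3,4,5,6$, the class $F$ has the type
\[
(3;9^1),\quad(4;8^12^2),\quad(5;5^15^2),\quad(6;6^13^22^3),
\]
respectively, and $h(f)=\eta/m^2$.
\end{proposition}
\begin{proof}
Let $f$ be a Halphen twist, and write $F=dH-\sum\mu_pe_p$. From $wF=F$ we get $F\cdot\alpha=0$, and then $\pi F=F$. So $\mu_p$ is constant on the orbits of $\pi$ and vanishes on the infinite ones.

Let $c$ run over the finite cycles containing marked points. Let $N_c$ be the length of $c$, let $k_c$ be the number of its marked points, and put $\theta=\sum k_c^2/N_c$. Since $F\cdot\alpha=F^2=0$,
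\[
d^2=\Big(\sum_c k_c\mu_c\Big)^2\le\theta\sum_cN_c\mu_c^2\le\theta d^2 .
\]
Thus $\theta\ge1$. The vector $\theta H-\sum_c(k_c/N_c)\sum_{p\in c}e_p$ is $w$-invariant and has square $\theta^2-\theta$. If this were positive, the degrees of $f^n$ would be bounded. Hence $\theta=1$ and equality holds above: $\mu_c=dk_c/N_c$, and there are no other base points. The genus condition $\sum\mu_p=3d$ now reads $\sum k_c=3$.

The solutions of $\theta=1$ are as follows.
\begin{itemize}
\item For $k=3$: $N=9$.
\item For $k=(2,1)$: $N=(6,3),(8,2),(5,5)$.
\item For $k=(1,1,1)$: $N=(3,3,3),(4,4,2),(6,3,2)$.
\end{itemize}
Primitivity of $F$ determines $d$. Distributing the marked points gives the 22 data.

Conversely, take any of these data and restrict $w$ to the span of $H$ and the marked cycles. By \eqref{w}, it is a rank one perturbation of $\pi$. Therefore (cf.\ \cite{BK})
\begin{gather*}
\det(1-zw)=(1-z)\,\Phi(z)\prod_c(1-z^{N_c}),\\
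\sum_{n\ge0}(H\cdot w^nH)z^n=\frac1{1-z}+\frac z{(1-z)^2\Phi(z)},
\end{gather*}
where
\[
\Phi=1-\sum_{n\ge1}(\alpha\cdot\pi^n\alpha)z^n=\frac{1-2z}{1-z}+\sum_c\Phi_c .
\]
For the cycles $(N)$, $(n_1,n_2)$ and $(n_1,n_2,n_3)$ of length $N$, the term $\Phi_c$ equals, respectively,
\[
\frac{z^N}{1-z^N},\qquad\frac{z^{n_1}+z^{n_2}+2z^N}{1-z^N},\qquad\frac{\sum_i(z^{n_i}+z^{N-n_i})+3z^N}{1-z^N}.
\]
Adding these fractions gives in each case $\Phi=(1-z)\psi_w/\prod_c[N_c]$, with $\psi_w$ as in the table. Its roots lie on the unit circle and are at most double. Hence $H\cdot w^nH\sim\frac12\eta d^2n^2$, with $\eta=\prod_c N_c/(d^2\psi_w(1))$.
\end{proof}

\section{The seven types of pencils}

\begin{theorem}\label{th bound}
Every Halphen twist satisfies $h(f)\ge1/72$. Its invariant pencil has degree at most $12\sqrt{\deg f-1}$.
\end{theorem}
\begin{proof}
The action of $f$ on the base has finite order $r$. Otherwise $J$ would have at most two singular fibers. Their Euler numbers add up to 12, so their total rank would be 8, and a power of $f$ would act trivially on $\Pic X$.

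Thus $f^r$ is the shift by a non-torsion section $P$. The map $f$ induces an automorphism of $J$ of order $r$ which fixes $O$ and $P$. Consequently, $(J,P)$ is the pull-back of a pair $(J',P')$ by the quotient map $\tau\mapsto\tau^r$ of the base. The surface $J'$ is rational, being dominated by $J$. We have $h(P)=rh(P')$, so $h(f)=h(P')/r$ by Lemma \ref{lem growth}.

To a fiber, assign the number $(\text{Euler number}-\text{pole order of }j)/12$. For the types $I_n$, $II$, $III$, $IV$, $I_n^*$, $IV^*$, $III^*$, $II^*$ it equals
\[
0,\quad\tfrac16,\quad\tfrac14,\quad\tfrac13,\quad\tfrac12,\quad\tfrac23,\quad\tfrac34,\quad\tfrac56 .
\]
Let $a\ge b$ be its values at the two fibers of $J'$ over the branch points. The base change multiplies pole orders by $r$ and replaces $a,b$ by the fractional parts of $ra,rb$. Both surfaces have Euler number 12, so
\begin{equation}\label{floor}
\lfloor ra\rfloor+\lfloor rb\rfloor=r-1 .
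\end{equation}
Moreover $a+b<1$, since otherwise $J'$ would have only two singular fibers and $P'$ would be torsion. Hence $r\le1/(1-a-b)\le12$. We now apply Lemma \ref{lem small} to $P'$.
\begin{itemize}
\item If $a\ge2/3$, then $J'$ has a fiber of type $E$. Heights below $1/6$ need other fibers of total rank at least 6. So $h(P')\ge1/6$.
\item If $a=1/2$, then $r\le6$ and $J'$ has a fiber of type $D$. Heights below $1/12$ need fibers of type $A$ of total rank 7. So $h(P')\ge1/12$.
\item If $a\le1/3$, then \eqref{floor} gives $r=1$, or $r=3$ and $a=b=1/3$. In the first case $h(P')\ge1/30$. In the second there are two fibers of type $A_2$, so $h(P')\ge1/20$.
\end{itemize}
In all cases $h(f)\ge1/72$. It remains to use \eqref{deg ineq}.
\end{proof}

\begin{theorem}\label{th seven}
The invariant pencil of a quadratic Halphen twist has one of the following types, and each of them occurs:
\[
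\begin{array}{ll}
\text{index 1:}&(3;9^1),\quad(4;8^12^2),\quad(5;5^15^2),\quad(6;6^13^22^3),\\
\text{index 2:}&(6;9^2),\quad(8;8^22^4),\\
\text{index 3:}&(9;9^3).
\end{array}
\]
\end{theorem}
\begin{proof}
Proposition \ref{prop data} and Theorem \ref{th bound} give $m^2\le72\eta$. By Table \ref{T1}, this means $m\le3$ for $d=3$, $m\le2$ for $d=4$, and $m=1$ for $d=5,6$.

The first five types are realized in Theorems \ref{th exist} and \ref{th two}. For the other two we use \cite[Theorem 1]{Dil}. Let $C=\C/\Gamma$ be a smooth cubic with the origin at a flex. Suppose that $a\Gamma=\Gamma$ and $a(p_1+p_2+p_3)=3b\neq0$ on $C$. Then there is a quadratic map with base points $p_j$ which acts on $C$ by $z\mapsto az+b$, and $q_j=ap_j-2b$.

If the orbit data of this map occur in Table \ref{T1}, then $C\cdot F=0$, so $C$ lies in a fiber. Hence $m$ is divisible by the order of the point $\sum\mu_pp\in C$.

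\emph{Degree 9.} Let $\omega=e^{2\pi i/3}$, and take
\[
\Gamma=\Z[\omega],\quad a=\omega,\quad b=\tfrac\omega9,\quad (p_1,p_2,p_3)=\big(\tfrac19,-\tfrac29,-\tfrac59\big).
\]
Then $f|_C$ has order 3, and $q_j=f|_C(p_{j+1})$ with indices modulo 3. The nine points in the orbits of the $p_j$ are distinct, because $p_j$ and its two images are congruent to $1/9$, $2\omega/9$, $(1+2\omega)/9$ modulo $\frac13\Gamma$. The data are therefore $(3,3,3)$. The nine points add up to $3(2+\omega)b=(\omega-1)/3$, which has order 3. So $m=3$.

\emph{Degree 8.} Take
\[
\Gamma=\Z[i],\quad a=i,\quad b=\tfrac12,\quad (p_1,p_2,p_3)=\big({-\tfrac18}+\tfrac i2,-\tfrac18,\tfrac14\big).
\]
Then $f|_C$ has order 4, and $q_1=f|_C(p_2)$, $q_2=f|_C(p_1)$, $q_3=i/4$, $f(q_3)=p_3$. The orbits of $p_1$ and $p_2$ consist of eight distinct points of order 8. The data are therefore $(4,4)(2)$. Each of these two orbits has sum zero, and $2(p_3+q_3)=(1+i)/2$ has order 2. So $m=2$.
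\end{proof}

\section{Quadratic Manin maps for pencils of index 1}

\subsection{Geometry of the base points}

Consider a pencil of one of the four types of index 1 in Theorem \ref{th seven}. We label simple base points by digits, double ones by $\s A,\dots,\s E$, and triple ones by $\s T,\s U$. A bracket denotes the class of the line, conic or cubic through the listed points, and an exponent 2 marks a double point. For instance, $(138)=H-e_1-e_3-e_8$. We also write $(1{-}4)=e_1-e_4$; this class is effective when the point 4 is infinitely near to the point 1.

The total exceptional classes of $S\to X$ will be called \emph{redundant}, as in \cite{PSWZ}. Their sum is $K_S+F$. There are none for $d=3$, and otherwise they are
\[
d=4:\ (\s{AB});\qquad d=5:\ (\s{ABCDE});\qquad d=6:\ (\s{TU}),\ (\s{ABCTU}).
\]
For $d=6$, note that the two summands are determined modulo $F$, and that their degrees lie between 0 and 3.

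Table \ref{T2} covers the upper part of Table \ref{T1}. It omits the data $(1,6,2)$, $(1,5,3)$, $(2,4,3)$, which belong to inverse maps. In each row, $\pi$ permutes the labels cyclically in their natural order, with the cycles prescribed by the data. For example, $\pi$ has the cycles $1\ldots6$ and $789$ for $(2,4)(3)$, and the cycles $1234$, $5678$, $\s{AB}$ for $(4)(4)(2)$. Thus each row defines an isometry $w$ by \eqref{w}. It fixes $F$ and the redundant classes.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
data&marked&classes, one $w$-orbit per line\\ \hline
$(1,1,7)$&$1,2,9$&$(1{-}7),(138),(249),(2{-}5),(126)$\\
&&$(147),(258),(369)$\\
&&$(468),(123579)$\\ \hline
$(1,2,6)$&$1,3,9$&$(2{-}5),(3{-}6),(127),(238),(349)$\\
&&$(1{-}7),(148),(259),(136)$\\ \hline
$(1,3,5)$&$1,4,9$&$(1{-}4),(2{-}5),(3{-}6),(4{-}7),(128),(239),(134)$\\
&&$(368),(124579)$\\ \hline
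$(2,3,4)$&$2,5,9$&$(1{-}4),(2{-}5),(3{-}6),(4{-}7),(5{-}8),(139),(124),(235)$\\ \hline
$(1,5)(3)$&$1,6,9$&$(1{-}4),(157),(268),(139)$\\
&&$(148),(259),(367)$\\
&&$(358),(124679)$\\ \hline
$(2,4)(3)$&$2,6,9$&$(1{-}4),(2{-}5),(167),(128),(239)$\\
&&$(257),(368),(149)$\\ \hline
$(3)(3)(3)$&$3,6,9$&$(159),(267),(348)$\\
&&$(168),(249),(357)$\\
&&$(258),(134679)$\\ \hline\hline
$(1,7)(2)$&$1,8,\s B$&$(1{-}5),(16\s A),(27\s B),(38\s A),(14\s B)$\\
&&$(36\s B),(47\s A),(1258\s{AB})$\\
&&$(1357\s{AB}),(2468\s{AB})$\\ \hline
$(2,6)(2)$&$2,8,\s B$&$(1{-}5),(2{-}6),(17\s A),(1238\s{AB}),(24\s B)$\\
&&$(15\s B),(26\s A),(37\s B),(48\s A)$\\ \hline
$(3,5)(2)$&$3,8,\s B$&$(1{-}5),(2{-}6),(3{-}7),(18\s A),(12\s B),(23\s A),(34\s B)$\\
&&$(1357\s{AB}),(2468\s{AB})$\\ \hline
$(4)(4)(2)$&$4,8,\s B$&$(17\s B),(28\s A),(35\s B),(46\s A)$\\
&&$(26\s B),(37\s A),(1458\s{AB})$\\
&&$(1368\s{AB}),(2457\s{AB})$\\ \hline\hline
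$(1,4)(5)$&$\s A,\s E,5$&$(4\s{AC}),(5\s{BD}),(1\s{CE}),(2\s{AD}),(3\s{BE})$\\
&&$(3\s{CD}),(14\s{ABDE}),(25\s{ABCE})$\\
&&$(24\s{BCDE}),(135\s A^2\s{BCDE})$\\ \hline
$(2,3)(5)$&$\s B,\s E,5$&$(3\s{AB}),(4\s{BC}),(5\s{CD}),(1\s{DE}),(2\s{AE})$\\
&&$(2\s{BD}),(3\s{CE}),(4\s{AD}),(15\s{ABCE})$\\ \hline\hline
$(6)(3)(2)$&$6,\s C,\s U$&$(2\s{BU}),(3\s{CT}),(4\s{AU}),(5\s{BT}),(16\s{ACTU})$\\
&&$(25\s{ACTU}),(36\s{ABTU}),(14\s{BCTU})$\\
&&$(135\s{ABCTU}^2),(246\s{ABCT}^2\s U)$
\end{tabular}
\medskip
\caption{Base point configurations of quadratic Manin maps.}\label{T2}
\end{table}

\begin{theorem}\label{th geom}
Let $f$ be a Manin map for an elliptic pencil of index 1. Then $\deg f=2$ if and only if, possibly after replacing $f$ by $f^{-1}$, the base points can be labelled according to a row of Table \ref{T2} so that:

a) all classes listed in the row are effective;

b) on a generic curve, $f$ is the shift taking $p$ to $\pi(p)$, where $p$ is an unmarked simple base point;

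c) $f_*$ fixes each redundant class.
\end{theorem}

The row $(3)(3)(3)$ is the Pascal configuration, and the row $(4)(4)(2)$ corresponds to the quartic pencils of \cite{PSWZ}. The last row gives the general conditions for sextics.

Condition c) says that the points blown up by $S\to X$ are fixed by $f$. It is empty for cubics, and it is automatic if these points are singular points of irreducible fibers. For $d=4$ the eight simple points then lie on a conic, and for $d=5$ the five simple points lie on a line. For $d=6$ the points $1,\dots,6,\s T,\s U$ lie on a conic, and also on a quartic which is singular at $\s A,\s B,\s C$.

By b), we have $f=I_{u-e_p}\circ I_{u-e_{\pi(p)}}$ for any class $u$ with $u\cdot F=3$. For $d=3,4,6$ one can use the involutions of \cite{PSWZ}. For quintics one can take $u=3H-2e_{\s A}-e_{\s B}-e_{\s C}-e_{\s D}-e_{\s E}$, which gives involutions along nodal cubics.

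\subsection{Polygons of roots}

Let $\Lambda$ be $\Pic X$, or the orthogonal complement of the redundant classes in the lattice of a row. It is unimodular of signature $(1,9)$, the vector $F$ is characteristic, and $F^\perp/\Z F\simeq E_8$. A \emph{root} is a vector of square $-2$ in $F^\perp$. The \emph{linear part} of an isometry fixing $F$ is its action on $F^\perp/\Z F$.

An \emph{$n$-gon} for $w$ is a set of $n$ roots with sum $F$ and with the intersection matrix of a fiber $I_n$, permuted transitively by $w$. A \emph{system of polygons} is a set of mutually orthogonal $n_j$-gons with $\psi_w=\prod[n_j]$. Formula \eqref{w} and a count of common labels show that the orbits in each row of Table \ref{T2} form a system of polygons.

A shift from a non-exceptional case of Lemma \ref{lem small} also has a system of polygons, made of effective roots. Usually these are just the components of the fibers listed there. Three fibers carry two polygons each:
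\begin{itemize}
\item $I_6=\sum\Theta_i$, rotated by two steps. Take $\{\Theta_{2i}+\Theta_{2i+1}\}$ and $\{\Theta_{2i+1}+\Theta_{2i+2}\}$.
\item $IV^*=3Z+\sum_{i\in\Z/3}(2M_i+\Theta_i)$. Take $\{Z+M_i+M_{i+1}+\Theta_i\}$ and $\{Z+M_i+M_{i-1}+\Theta_i\}$.
\item $I_1^*=\sum_{i\in\Z/4}\Theta_i+2Z_0+2Z_1$, where $\Theta_i$ meets $Z_{i\bmod2}$ and the shift raises all indices by one. Take $\{\Theta_i+Z_{i\bmod2}\}$ and $\{\Theta_i+\Theta_{i+2}+Z_0+Z_1\}$.
\end{itemize}

\begin{lemma}\label{lem conj}
Let $w$ and $w'$ be isometries of these two kinds, with their systems of polygons, and let $\psi_w=\psi_{w'}$. Then they are conjugate by an isometry which preserves $F$ and matches the polygons. The lattice $M$ spanned by any system of polygons for $w$ is primitive and depends only on $w$.
\end{lemma}
\begin{proof}
The linear part of $w$ has finite order, and the polygons account for all its eigenvalues other than 1. So it rotates the $j$-th polygon, by $k_j$ steps say, and is trivial on the orthogonal complement of the polygons.

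Choose $O$ with $O^2=-1$ and $O\cdot F=1$. Applying reflections, arrange that $O$ is non-negative on all roots of the polygons. Then $O$ meets exactly one root of each polygon, and so does $wO$. The component of $wO-O$ orthogonal to $M$ has square norm
\[
h=2+2\,O\cdot wO-\sum_j k_j(n_j-k_j)/n_j .
\]
For any $x$ we have $\|w^nx-x\|^2\sim hn^2(x\cdot F)^2$. Thus $h$ is the number $\eta$ which Table \ref{T1} assigns to $\psi_w$. The enumeration in Lemma \ref{lem small} shows that $O\cdot wO=0$, and it determines each $k_j$ up to sign.

Hence the Gram matrix of $L=M+\Z O+\Z\,wO$ is the same for $w$ and $w'$. Its determinant is $\pm\eta\prod n_j$. For the seven lines of Table \ref{T1} this is $\pm1,\pm1,\pm1,\pm2,\pm1,\pm2,\pm3$, and $L$ has corank $0,0,0,1,0,1,2$. So $L$ is primitive, and $L^\perp\subset E_8$ is $0$, $A_1$ or $A_2$.

The discriminant groups $\Z/2$ and $\Z/3$ have no automorphisms other than $\pm1$. Therefore the isometry $L\to L'$ extends to $\Lambda\to\Lambda'$. It conjugates $w$ to $w'$, because an isometry fixing $F$ is determined by its linear part and by the image of $O$.

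Finally, $L/M$ is free, so $M$ is primitive. Over $\mathbb Q$ it is spanned by $F$ and $(w-1)F^\perp$.
\end{proof}

Let $X$ have index 1, and let $G$ be the group generated by the reflections in its $(-2)$-curves. It acts as the product of the affine Weyl groups of the fibers, and it contains the reflection in every vertical root. Every class $x$ with $x\cdot F>0$ is $G$-equivalent to a class which is non-negative on all $(-2)$-curves. If $y$ is nef and $v\in G$, then $vy-y$ is effective. Hence
\begin{equation}\label{chamber}
x\cdot vy\ge x\cdot y\qquad\text{for nef $x,y$ and $v\in G$.}
\end{equation}

\begin{lemma}\label{lem G}
If all roots in a system of polygons for $w$ are vertical, then $w\in G\,t_*$ for some shift $t$.
\end{lemma}
\begin{proof}
Let $W$ be the group of linear parts of $G$. The rotation of an $n$-gon lies in the Weyl group of $A_{n-1}$, so the linear part of $w$ lies in $W$. So does the linear part of any shift, since component groups act by the special automorphisms of the extended Dynkin diagrams.

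Fix a section $O$, and choose $v\in G$ so that $vwO$ is non-negative on all $(-2)$-curves. This class has square $-1$ and degree 1 on the fibers, so it is a section $t_*O$. Now $t_*^{-1}vw$ fixes $O$ and has its linear part in $W$. It is therefore a product of reflections in the $(-2)$-curves disjoint from $O$. Since $t_*$ normalizes $G$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th geom}]
Let $\deg f=2$, and let $f$ be the shift by $P$. Then $h(P)=\eta\le1/6$. Comparing $\psi$ in Lemma \ref{lem small} and in Table \ref{T1}, we see that $P$ is not exceptional and that the data lie in the upper part of the table. Label the base points along the cycles of $\pi$. Then $f_*=w$, which gives b) and c).

By Lemma \ref{lem conj}, the listed roots lie in the span of the effective polygons of $f$, so they are vertical. A vertical root is effective up to sign. The sign is constant on a $w$-orbit, and each orbit has sum $F$. This proves a).

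Conversely, assume a)--c). The listed roots are effective and orthogonal to $F$, hence vertical. By Lemma \ref{lem G}, $w=v\,t_*$ on $\Pic X$ with $v\in G$. The group $G$ acts trivially on the Picard group of the generic fiber. So $t$ takes $p$ to $\pi(p)$, and $t=f$ by b).

Write $H=H'-\sum c_iR_i$, where the $R_i$ are the redundant classes. The class $H'$ is the push-forward of $H$ to $X$, and it is nef. By c) and \eqref{chamber},
\[
\deg f=H'\cdot f_*H'-\sum c_i^2\le H'\cdot wH'-\sum c_i^2=H\cdot wH=2 .
\]
As $f$ is a Halphen twist, it is not linear.
\end{proof}

\subsection{Birational classification and existence}

\begin{lemma}\label{lem plane}
Let $X$ have index 1, and let $S$ be $X$ or its blow-up at the node of an irreducible fiber. Identify $\Pic S$ with the lattice of a row with $d\le5$, preserving $K_S$ and $F$. If $H$ is non-negative on all vertical curves, then $|H|$ defines a birational morphism $S\to\mathbb P^2$.
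\end{lemma}
\begin{proof}
We show that $H$ is nef. Since $H\cdot F>0$, it is non-negative on curves of non-negative square.

Let $C$ be a horizontal curve with $C^2<0$. If there is an exceptional curve $R$, then $F-2R$ is nef on horizontal curves and $K_S=R-F$. In either case $K_S\cdot C<0$, so $C$ is a $(-1)$-curve. Write $C=\delta H-\sum m_pe_p$ and suppose that $\delta<0$. By the Cauchy--Schwarz inequality,
\[
1\le C\cdot F\le d\big(\sqrt{\delta^2+1}-|\delta|\big)<\frac d{2|\delta|},
\]
so $|\delta|\le2$. But $3|\delta|+1=|\sum m_p|\le\sum m_p^2=\delta^2+1$ gives $|\delta|\ge3$, a contradiction.

The class $-K_S$ is effective. On such a rational surface, a nef class $H$ with $-K_S\cdot H\ge2$ is base point free and has $h^1=0$ \cite[Theorem III.1]{Har}. So $h^0(H)=3$, and the morphism has degree $H^2=1$.
\end{proof}

\begin{theorem}\label{th height}
Let $P$ be a non-torsion section of a rational elliptic surface. The shift by $P$ is birationally conjugate to a quadratic Cremona map if and only if $h(P)\le1/6$ and $P$ is not exceptional. In this case the quadratic map can be chosen to preserve a pencil of cubics.
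\end{theorem}
\begin{proof}
Necessity was shown in the proof of Theorem \ref{th geom}. For sufficiency, let $t$ be the shift. By Lemma \ref{lem conj}, $t_*$ is conjugate to the isometry of a row with $d=3$. This gives a class $H_0$ with $H_0\cdot t_*H_0=2$. Move it by $G$ to a class $H$ which is non-negative on all $(-2)$-curves.

By Lemma \ref{lem plane}, $H$ defines a plane model in which the fibers are cubics. The classes $H$ and $t_*H$ are nef and $G$-equivalent to $H_0$ and $t_*H_0$. So \eqref{chamber} gives $H\cdot t_*H\le2$, and the degree cannot be 1.
\end{proof}

\begin{theorem}\label{th exist}
The orbit data of quadratic Manin maps of index 1 are exactly the 17 data in the upper part of Table \ref{T1}.
\end{theorem}
\begin{proof}
Only existence remains to be shown. The data $(6)(3)(2)$ are realized by the sextic example of \cite{PSWZ}.

Fix a line in the upper part of Table \ref{T1}, and take its row with $d=3$. Let $C$ be a nodal cubic. Since $M$ is primitive, there is a homomorphism $F^\perp\to\C^*=\Pic^0C$ with kernel $M$. Choose nine smooth points of $C$, possibly infinitely near along $C$, so that this homomorphism is the restriction map of their blow-up $X$.

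As $F\in M$, the surface $X$ is elliptic of index 1 and has $C$ as a fiber. Its vertical roots are exactly the roots in $M$. Lemma \ref{lem G} gives a shift $t$ of height $\eta$. The reducible fibers have the types $A_{n_j-1}$, so by Lemma \ref{lem small} the polygons of $t$ consist of all $(-2)$-curves of $X$.

Now take any row with $d\le5$ from the same line. By Lemma \ref{lem conj}, we may identify $w$ with $t_*$, and the listed roots with the $(-2)$-curves. If $d>3$, blow up the node of $C$, which is fixed by $t$, and identify the exceptional curve with the redundant class $R$.

The class $H$ is non-negative on the listed roots, on $F$, on $R$ and on $F-2R$. So Lemma \ref{lem plane} gives a plane model. Its exceptional classes are the $e_p$, and $t_*=w$, so $t$ has the required data. The three omitted data are realized by inverse maps.
\end{proof}

\section{Quadratic Manin maps for pencils of higher index}

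\begin{theorem}\label{th two}
Let $f$ be a quadratic map of infinite order which preserves each curve of an elliptic pencil of index $m>1$. Then $m=2$, the orbit data are $(2,4)(3)$, and $f$ is projectively conjugate to the map $(x,y)\mapsto(\t x,\t y)$ given by
\begin{equation}\label{map}
\left\{\begin{array}{l}
\t x+\lambda^2\t y=\lambda(x+y),\\[2pt]
(\lambda\t x+1)(1-\lambda y)=\lambda(x-\lambda)(\t y+\lambda),
\end{array}\right.
\end{equation}
with $\lambda\ne0$, $\lambda^4\ne1$ and $\lambda^6\ne1$. Conversely, for all such $\lambda$ the map \eqref{map} is a quadratic Manin map for a pencil of the type $(6;9^2)$.
\end{theorem}
\begin{proof}
\emph{Step 1: the multiple fiber.} The map is the shift by a section $P$ with $h(P)=\eta/m^2\le1/24$. By Lemma \ref{lem small}, $h(P)=1/30$. Table \ref{T1} then forces $m=2$, $\eta=2/15$ and the data $(2,4)(3)$. We use the labels of Table \ref{T2}.

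On $J$, the shift exchanges the two components of a fiber of type $A_1$. On $X$ it has no eigenvalue $-1$, since $\psi=[3][5]$. So this fiber is the multiple fiber $2C$, the curve $C$ is of type $I_2$, and both its components are invariant.

An invariant class has the form $(2k+l)H-k(e_1+\dots+e_6)-l(e_7+e_8+e_9)$, with square $-2(k-l)^2$. The two components have square $-2$, non-negative degrees and sum $F$. They are therefore a conic $(123456)$ and a line $(789)$, which meet transversally.

\emph{Step 2: the base points.} Take the conic to be $xy=1$, with parameter $t=x$. Take the line to be the line at infinity, with parameter $s=-y/x$. Points $t,t',s$ are collinear exactly when $tt's=1$, and the analogous product relation holds for conics.

A shift preserves the 2-form with poles along $C$, and hence its residues. So $f$ acts on $C$ by $t\mapsto\lambda t$, $s\mapsto\mu s$. Restrict to $C$ the relations $w(H-e_{p_i})=H-e_{q_i}$ and $w^{-1}H=2H-\sum e_{p_i}$. This gives
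\begin{equation}\label{rel}
t_3=\frac{t_2}{\lambda\mu},\qquad t_1=\frac{t_6}{\lambda\mu},\qquad s_7=\frac{s_9}{\lambda^2},\qquad t_2t_6s_9=\lambda^2\mu .
\end{equation}
The unmarked points are moved by $f$ along their cycles. Scaling so that $t_1=1$, we find $\mu^2=\lambda^2$, and the product of all nine parameters is $\mu/\lambda$. The normal bundle of $C$ has order 2, so $\mu=-\lambda$. Thus
\begin{equation}\label{points}
(t_1,\dots,t_6)=(1,\lambda,-\lambda^{-1},-1,-\lambda,-\lambda^2),\qquad
(s_7,s_8,s_9)=(\lambda^{-2},-\lambda^{-1},1).
\end{equation}
The marked points $2,6,9$ are not collinear, so $\lambda^3\neq-1$. In particular, the base points of $f$ and of $f^{-1}$ are proper points. If $\lambda^2=-1$ or $\lambda^3=1$, then one of the points $2,6$ equals one of the points $1,3$, which contradicts the data. This gives the restrictions on $\lambda$. Under them, the nine points \eqref{points} are distinct.

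\emph{Step 3: the map.} The equations \eqref{map} send the pencils of lines through the points 9 and 2 projectively to the pencils through the points 7 and 3. So they define a birational map of degree at most 2. By substitution, it acts on $C$ by $t\mapsto\lambda t$, $s\mapsto-\lambda s$. It is not linear, because $\lambda^2\mu\ne1$. By \eqref{rel}, its third base point is the point 6. A quadratic map is determined by its base points and its restriction to $C$, so this map is $f$.

\emph{Step 4: the converse.} By \eqref{rel} and \eqref{points}, the map \eqref{map} has the data $(2,4)(3)$, so it is a Halphen twist. The normal bundle of $C$ has order 2, so $m=2$ by Theorem \ref{th seven}, and $2C$ is the multiple fiber.

At the node $t=\infty$, $s=0$ of $C$, the multipliers along the two branches are $1/\lambda$ and $-\lambda$. A local coordinate on the base of the pencil is the square of a local equation of $C$, up to a unit. Its multiplier is therefore $(-1)^2=1$. The action on the base has finite order, so it is trivial. Thus \eqref{map} is a shift with $m=2$, that is, a Manin map.
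\end{proof}

The integral of \eqref{map} is $Q_1Q_2Q_3/(xy-1)^2$, where $\nu=\lambda^2+\lambda^{-1}$ and
\begin{align*}
Q_1&=(x+y)(x-\lambda y)+\nu(x-y)+2(\lambda-1),\\
Q_2&=(x+y)(x+\lambda^2y)-2(1+\lambda^2),\\
Q_3&=(x+\lambda^2y)(x-\lambda y)+\nu(x-\lambda^2y)+2\lambda(1-\lambda).
\end{align*}
Indeed, by \eqref{points} these are the conics $(134689)$, $(124579)$ and $(235678)$. Their union has a double point at each base point, so it belongs to the pencil.

\section{Conclusions}

The results are of three kinds.
\begin{itemize}
\item Quadratic Halphen twists preserve pencils of exactly seven types. For a Halphen twist of any degree, the pencil has degree at most $12\sqrt{\deg f-1}$.
\item For index 1, quadratic Manin maps are characterized by the configurations of Table \ref{T2}. Up to conjugation they are characterized by the inequality $h(P)\le1/6$, with one exceptional case.
\item For index $m>1$, the only quadratic shifts are the maps \eqref{map}.
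\end{itemize}

For quadratic twists which permute the curves of the pencil, we have found the types of the pencils but have not listed the maps. In particular, we do not decide whether the data $(1,4,4)$, $(2,2,5)$ and $(3,3)(3)$ are realized by such maps. We also do not claim that the constant 12 is optimal.

\begin{thebibliography}{99}

\bibitem{AS} J. Alonso, Yu.B. Suris. {\em Geometry of two- and three-dimensional integrable systems related to affine Weyl groups $W(E_8^{(1)})$ and $W(E_7^{(1)})$}, arXiv:2602.21391.

\bibitem{BK} E. Bedford, K. Kim. {\em Periodicities in linear fractional recurrences: degree growth of birational surface maps}, Michigan Math. J. {\bf 54} (2006), 647--670.

\bibitem{BD} J. Blanc, J. D\'eserti. {\em Degree growth of birational maps of the plane}, arXiv:1109.6810.

\bibitem{CDX} S. Cantat, J. D\'eserti, J. Xie. {\em Three chapters on Cremona groups}, arXiv:2007.13841.

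\bibitem{CT} A.S. Carstea, T. Takenawa. {\em A classification of two-dimensional integrable mappings and rational elliptic surfaces}, J. Phys. A {\bf 45} (2012), 155206.

\bibitem{CZ} A. Cima, S. Zafar. {\em Invariant fibrations for some birational maps of $\C^2$}, arXiv:1702.00959.

\bibitem{CD} F. Cossec, I. Dolgachev. {\em Enriques Surfaces I}, Birkh\"auser, 1989.

\bibitem{Dil} J. Diller. {\em Cremona transformations, surface automorphisms, and plane cubics}, Michigan Math. J. {\bf 60} (2011), 409--440; arXiv:0811.3038.

\bibitem{DF} J. Diller, C. Favre. {\em Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. {\bf 123} (2001), 1135--1169.

\bibitem{Dui} J.J. Duistermaat. {\em Discrete Integrable Systems. QRT Maps and Elliptic Surfaces}, Springer, 2010.

\bibitem{Giz} M.H. Gizatullin. {\em Rational $G$-surfaces}, Math. USSR Izv. {\bf 16} (1981), 103--134.

\bibitem{Har} B. Harbourne. {\em Anticanonical rational surfaces}, Trans. Amer. Math. Soc. {\bf 349} (1997), 1191--1208.

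\bibitem{vdK} P.H. van der Kamp. {\em A new class of integrable maps of the plane: Manin transformations with involution curves}, arXiv:2009.09854.

\bibitem{OS} K. Oguiso, T. Shioda. {\em The Mordell--Weil lattice of a rational elliptic surface}, Comment. Math. Univ. St. Pauli {\bf 40} (1991), 83--99.

\bibitem{PSS} M. Petrera, J. Smirin, Yu.B. Suris. {\em Geometry of the Kahan discretizations of planar quadratic Hamiltonian systems}, Proc. Royal Soc. A {\bf 475} (2019), 20180761.

\bibitem{PSWZ} M. Petrera, Yu.B. Suris, K. Wei, R. Zander. {\em Manin involutions for elliptic pencils and discrete integrable systems}, arXiv:2008.08308.

\bibitem{SST} M. Schmalian, Yu.B. Suris, Yu. Tumarkin. {\em How one can repair non-integrable Kahan discretizations. II. A planar system with invariant curves of degree 6}, arXiv:2106.14301.

\bibitem{Shi} T. Shioda. {\em On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli {\bf 39} (1990), 211--240.

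\bibitem{Wei} K. Wei. {\em Involutions of Halphen pencils of index 2 and discrete integrable systems}, arXiv:2105.03231.

\bibitem{Z} R. Zander. {\em On the singularity structure of Kahan discretizations of a class of quadratic vector fields}, arXiv:2003.01659.

\end{thebibliography}
\end{document}
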